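\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor,ytableau}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\out}{out}
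\DeclareMathOperator{\inn}{inn}

\title{Gelfand--Tsetlin Bases and Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, VandeBogert, and Weyman computed the Poincar\'e series of the generic,
symmetric, and Pfaffian determinantal rings in characteristic zero by showing
that their Tor algebras are Koszul for the strand grading. We give a short
proof of both results that treats the three families at once. In the
Gelfand--Tsetlin basis, the multiplication of the Tor algebra is triangular
with nonzero leading coefficients, and this yields a Koszul filtration. No
straightening relation has to be computed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e series of determinantal rings}

The Betti numbers of the residue field $\bk$ of a graded ring $R$ are recorded
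by the series $\rP^R_\bk(t)=\sum_i\dim_\bk\Tor^R_i(\bk,\bk)\,t^i$. We give a
short computation of this series for the following rings $R=S/I$, where $V$
and $W$ are finite-dimensional vector spaces, $r\ge2$, and $I\ne0$.
\begin{itemize}
\item \textbf{Generic:} $S=\Sym(V\otimes W)$, and $I$ is generated by the
$r\times r$ minors.
\item \textbf{Symmetric:} $S=\Sym(S^2V)$, and $I$ is generated by the
$r\times r$ minors.
\item \textbf{Pfaffian:} $S=\Sym(\bigwedge^2V)$, and $I$ is generated by the
$2r\times2r$ Pfaffians.
\end{itemize}
The problem goes back to Avramov~\cite{Avr78}. It was solved by Sam,
VandeBogert, and Weyman.

\begin{theorem}[\cite{SVW}]\label{thm:main}
Let $\bk$ have characteristic zero. For each of these rings, $\rP^R_\bk(t)$ is
the rational function
\[
\rP^R_\bk(t)=
\frac{(1+t)^{\dim_\bk S_1}}
{\displaystyle\sum_{i,d\ge0}(-1)^d\,
\bigl(\dim_\bk\Tor^S_i(R,\bk)_{i+(r-1)d}\bigr)\,t^{i+d}}.
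\]
\end{theorem}

We also obtain the graded and equivariant form of this formula,
see~\eqref{eq:equivariant}.

\begin{example}\label{ex:pfaffian}
Take the $4\times4$ Pfaffians of a $6\times6$ matrix. The Betti numbers with
$d=1$ are $15,35,21$ for $i=1,2,3$, those with $d=2$ are $21,35,15$ for
$i=3,4,5$, and the one with $d=3$ is $1$ for $i=6$. Therefore
\[
\rP^R_\bk(t)=\frac{(1+t)^{15}}{1-15t^2-35t^3-21t^4+21t^5+35t^6+15t^7-t^9}.
\]
\end{example}

The groups in the denominator exhaust the graded-commutative algebra
$T=\Tor^S(R,\bk)$. The \defi{strand grading} of $T$ places
$\Tor^S_i(R,\bk)_{i+(r-1)d}$ in degree $d$. Theorem~\ref{thm:main} follows from
the next statement by a degree count (Proposition~\ref{prop:series}), so this
is where the difficulty lies.

\begin{theorem}[\cite{SVW}]\label{thm:koszul}
In characteristic zero, $T$ is Koszul for the strand grading: each
$\Tor^T_p(\bk,\bk)$ is concentrated in strand degree $p$. In particular, $T$ is
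generated in strand degree one.
\end{theorem}

The proof in \cite{SVW} passes through an auxiliary object, the universal hook
algebra. A Gr\"obner basis for that algebra is built from explicit Pieri maps
by solving elimination systems. Each Tor algebra is then degenerated to a
retract of it, or to a Veronese subalgebra or Segre product of retracts. We
work in $T$ itself and need none of these constructions.

\subsection{A product rule in the Tor algebra}

The algebra $T$ is a multiplicity-free sum of Schur modules, so it has a
Gelfand--Tsetlin basis $\{v_\tau\}$ indexed by semistandard tableaux (pairs of
tableaux in the generic case). We call the tableaux of strand degree one
\emph{frames}. Every nonempty $\tau$ consists of a frame $\pi=\out(\tau)$ along
its top and left edges and a smaller tableau $\sigma$ inside it. We then say
that $\sigma$ \emph{fits in} $\pi$, and write $\tau=\pi*\sigma$. Tableaux are
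compared entry by entry, an absent box counting as $\infty$. The precise
definitions are in \S\ref{sec:background}.

\begin{theorem}\label{thm:product}
Let $v_\pi$ and $v_\sigma$ be basis vectors of $T$, where $\pi$ is a frame.
Modulo the span of the $v_\tau$ with $\out(\tau)<\pi$, the product
$v_\pi v_\sigma$ is a nonzero multiple of $v_{\pi*\sigma}$ if $\sigma$ fits in
$\pi$, and is zero otherwise.
\end{theorem}

The argument has four steps.
\begin{enumerate}
\item Equivariance forces all of Theorem~\ref{thm:product} except the word
``nonzero.''
\item By the Leibniz rule, whether the coefficient vanishes depends only on the
shape of $\pi*\sigma$.
\item For one tableau of each shape it does not vanish, because a weight space
of the resolution of $R$ resolves the determinantal ring of a submatrix.
\item By Theorem~\ref{thm:product}, the order ideals of frames generate a
Koszul filtration of $T$.
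\end{enumerate}

\subsection{Related work}

To our knowledge, \cite{SVW} contains the only earlier proof of
Theorems~\ref{thm:main} and~\ref{thm:koszul}. We use none of its results, but
we owe several ideas to it. The deduction of the first theorem from the second
is the one in \cite[\S2.2]{SVW}; for quadratic ideals see also
Myers~\cite{Mye21}. Translating a skew diagram to evaluate a
Littlewood--Richardson coefficient, and shrinking the matrix until the outer
hook is as large as possible, are devices used in \cite[\S\S7.3--7.4]{SVW}.
Cutting tableaux into hooks to study a Tor algebra goes back to Gorodentsev,
Khoroshkin, and Rudakov~\cite{GKR07}, whose straightening argument has a gap
identified in \cite[\S3.2]{SVW}. Generation in strand degree one for the second
Veronese ring is due to Conca, Katth\"an, and Reiner~\cite{CKR21}.

Koszul filtrations were introduced by Conca, Trung, and Valla~\cite{CTV01},
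following Herzog, Hibi, and Restuccia~\cite{HHR00}. Ours is modeled on the
poset ideals of an algebra with straightening law \cite{DEP82,EHH15}. The
degeneration of the flag variety to the Gelfand--Tsetlin toric
variety~\cite{KM05} is an analogue of Theorem~\ref{thm:product} for the Cartan
product.

\subsection{Organization}

Section~\ref{sec:background} states the classical results that we use and
reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:koszul}.
Section~\ref{sec:koszul} carries out steps (1) and (4), and
Section~\ref{sec:nonvanishing} carries out steps (2) and (3). This completes
the proof. Section~\ref{sec:further} applies the same method to Gr\"obner
bases, the universal hook algebra, and the double cover of the symmetric
determinantal ring.

\section{Background}\label{sec:background}

From now on $\bk$ has characteristic zero and $\ell=r-1$. We fix ordered bases
of $V$ and $W$. The group $G$ is $\GL(V)\times\GL(W)$ in the generic case and
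$\GL(V)$ otherwise.

\subsection{Tableaux and Gelfand--Tsetlin Bases}

We identify a partition $\lambda$ with its diagram, in English notation. If
$(k,k)$ is a box of $\lambda$, then its $k$th \defi{arm} and \defi{leg} are
$a_k=\lambda_k-k$ and $b_k=\lambda^{\mathsf t}_k-k$, and we write
$\lambda=(a\mid b)$. We need one fact about tensor products of the Schur
modules $\bS_\lambda$. It holds because the multiplicity of $\bS_\nu$ in
$\bS_\lambda\otimes\bS_\mu$ is the coefficient of $s_\mu$ in the skew Schur
function $s_{\nu/\lambda}$ \cite[\S I.5]{Mac95}.
\begin{itemize}
\item[(LR)] If $\bS_\nu$ occurs in $\bS_\lambda\otimes\bS_\mu$, then
$\lambda\subseteq\nu$. If $\nu/\lambda$ is a translate of the diagram of a
partition $\kappa$, then the multiplicity is $1$ for $\mu=\kappa$ and $0$ for
$\mu\ne\kappa$.
\end{itemize}

A \defi{tableau} is a semistandard Young tableau, possibly empty, with entries
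in $\{1,\dots,\dim V\}$. It is \defi{highest} if every entry equals the index
of its row. Let $\tau(z)$ be the entry of $\tau$ in the box $z$, and let
$\tau_{\le k}$ be the partition formed by the boxes with entries at most $k$.
We partially order the tableaux of all shapes by
\[
\tau\le\sigma\quad\Longleftrightarrow\quad
\tau_{\le k}\supseteq\sigma_{\le k}\ \text{ for all }k.
\]
Equivalently, every box $z$ of $\sigma$ is a box of $\tau$, and
$\tau(z)\le\sigma(z)$.

Let $\GL_k\subseteq\GL(V)$ act on the first $k$ basis vectors, and let $E_k$
and $F_k$ be the matrix units of $\mathfrak{gl}(V)$ in positions $(k,k+1)$ and
$(k+1,k)$. The \defi{Gelfand--Tsetlin basis} $\{v_\tau\}$ of $\bS_\lambda(V)$
is indexed by the tableaux of shape $\lambda$ and has the following properties;
see \cite{GT50} or \cite[\S2, Theorem~2.3]{Mol06}.
\begin{itemize}
\item[(G1)] The weight of $v_\tau$ is the content of $\tau$. For every $k$, the
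vector $v_\tau$ lies in the $\GL_k$-isotypic component of type $\tau_{\le k}$.
\item[(G2)] The vector $v_\sigma$ occurs in $E_kv_\tau$ if and only if the
tableau $\sigma$ arises from $\tau$ by changing one entry from $k+1$ to $k$.
The same holds for $F_k$, with a change from $k$ to $k+1$.
\end{itemize}
Here ``occurs'' means ``has nonzero coefficient.'' To read (G2) from the cited
formulas, which are defined over $\mathbf Q$, put
$l_{ki}=(\tau_{\le k})_i-i+1$. The coefficient for a change in row $i$ has
numerator $\prod_j(l_{ki}-l_{k\pm1,j})$. By interlacing, a factor can vanish
only when $j=i$ and row $i$ has no entry to change.

In the generic case, a \defi{shape} is a pair of partitions and a tableau is a
pair of tableaux, one for $V$ and one for $W$. Then $\bS_\lambda$ and $v_\tau$
denote tensor products, all combinatorial definitions apply componentwise, and
$\GL_k$, $E_k$, $F_k$ may be taken in either factor of $G$. In the other two
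cases a shape is a single partition.

\subsection{Syzygies of Determinantal Rings}

We compute $T$ as the homology of the Koszul complex
$K=R\otimes\bigwedge S_1$. The group $G$ acts on $T$ by algebra automorphisms,
so $E_k$ and $F_k$ act by derivations. The \defi{bidegree} of
$T_{i,j}=\Tor_i^S(R,\bk)_j$ is $(i,j)$.

The table below attaches an integer $e$ to each family and lists its
\defi{admissible} shapes of strand degree $d\ge0$. Here $a$ and $b$ range over
the strictly decreasing sequences of $ed$ nonnegative integers, and constants
are added termwise.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l|l}
Family & $e$ & Shape & Homological degree $i$\\\hline
Generic & $1$ & $\bigl((a\mid b+\ell),\,(b\mid a+\ell)\bigr)$ &
$\sum_k(a_k+b_k+1)$\\
Symmetric & $2$ & $(a\mid a+\ell-1)$ & $\sum_ka_k$\\
Pfaffian & $1$ & $(a\mid a+2\ell+1)$ & $\sum_k(a_k+1)$
\end{tabular}
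\end{center}
The next theorem is all that we assume about determinantal rings. The
decomposition is due to Lascoux~\cite{Las78} and to J\'ozefiak, Pragacz, and
Weyman~\cite{JPW81}; see \cite[\S\S6.1, 6.3, 6.4]{Wey03} for both assertions.

\begin{theorem}\label{thm:classical}
The ring $R$ is Cohen--Macaulay. As a $G$-module,
$T\cong\bigoplus_\lambda\bS_\lambda$, where $\lambda$ runs over the admissible
shapes and $\bS_\lambda$ has bidegree $(i,i+\ell d)$.
\end{theorem}

Thus $T$ has a finite basis $\{v_\tau\}$ indexed by the tableaux of admissible
shape, which we call admissible tableaux.

\begin{definition}
The \defi{outer part} $\out(\tau)$ of a tableau $\tau$ is its restriction to
the union of the first $e$ rows and the first $e$ columns. The remaining boxes,
translated by $(-e,-e)$, form the \defi{inner part} $\inn(\tau)$. A
\defi{frame} is an admissible tableau of strand degree one, and $\Pi$ is the
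poset of frames. A tableau $\sigma$ \defi{fits in} a frame $\pi$ if there is a
tableau with outer part $\pi$ and inner part $\sigma$. That tableau is denoted
$\pi*\sigma$.
\end{definition}

For instance, in Example~\ref{ex:pfaffian} we have
\[
\ytableausetup{boxsize=1.1em,centertableaux}
\begin{ytableau}
*(blue!20)1&*(blue!20)2\\ *(blue!20)2\\ *(blue!20)3\\ *(blue!20)4\\ *(blue!20)6
\end{ytableau}
\;*\;
\begin{ytableau}3\\4\\5\\6\end{ytableau}
\;=\;
\begin{ytableau}
*(blue!20)1&*(blue!20)2\\ *(blue!20)2&3\\ *(blue!20)3&4\\ *(blue!20)4&5\\
*(blue!20)6&6
\end{ytableau}\,,
\qquad\text{while}\quad
\begin{ytableau}2\\4\\5\\6\end{ytableau}
\quad\text{does not fit in this frame.}
\]

We use only two features of the table.
\begin{itemize}
\item[(S1)] A nonempty tableau $\tau$ is admissible if and only if $\out(\tau)$
is a frame and $\inn(\tau)$ is admissible. The degrees of $\tau$ are then the
sums of those of its two parts.
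\item[(S2)] In an admissible shape, the $k$th arm is the $k$th leg minus a
constant that depends only on the family and on $r$. In the generic case, the
leg is taken in the other partition of the pair.
\end{itemize}

We also recall the acyclicity lemma of Peskine and Szpiro. The following form
results from \cite[Lemme~I.1.8]{PS73} by localizing at a minimal prime of the
support of the higher homology.

\begin{lemma}\label{lem:acyclic}
Let $0\to L_g\to\dots\to L_0\to0$ be a complex of finite free modules over a
Noetherian ring. If its homology is annihilated by a proper ideal of grade $g$,
then $\rH_i(L)=0$ for $i>0$.
\end{lemma}

\subsection{Poincar\'e Series}

Brackets denote classes in the representation ring of $G$.

\begin{proposition}\label{prop:series}
If $T$ is Koszul for the strand grading, then
\begin{equation}\label{eq:equivariant}
\sum_{i,j}[\Tor^R_i(\bk,\bk)_j]\,t^iu^j
=\frac{\sum_i[\bigwedge^iS_1]\,(tu)^i}
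{\sum_{i,d}(-1)^d\,[T_{i,i+\ell d}]\,t^{i+d}u^{i+\ell d}}.
\end{equation}
Taking dimensions and setting $u=1$ gives Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Put $\Lambda=\Tor^S(\bk,\bk)=\bigwedge S_1$. The natural spectral sequence
\cite[Proposition~3.2.4]{Avr98}
\[
\rE^2_{p,q}=\Tor^T_p(\Lambda,\bk)_q\Longrightarrow\Tor^R_{p+q}(\bk,\bk),
\]
in which $q$ comes from the homological gradings of $T$ and $\Lambda$, respects
the internal grading and the action of $G$. Since $\Lambda$ lives in bidegrees
with $j=i$ and the augmentation ideal of $T$ in bidegrees with $j>i$, that
ideal annihilates $\Lambda$. Hence
$\rE^2_{p,\bullet}=\Lambda\otimes\Tor^T_p(\bk,\bk)$, and by hypothesis
$\rE^2_{p,q}$ has internal degree $q+\ell p$. A nonzero differential
$\rE^m_{p,q}\to\rE^m_{p-m,q+m-1}$ would require $\ell m=m-1$, which is
impossible as $\ell\ge1$. The left side of \eqref{eq:equivariant} is therefore
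the numerator on the right times $Q(tu,tu^\ell)$, where
$Q(x,y)=\sum_{p,q}[\Tor^T_p(\bk,\bk)_q]\,x^qy^p$. Finally, exactness of the
linear resolution of $\bk$ over $T$ gives
$Q(x,y)\cdot\sum_{i,d}[T_{i,i+\ell d}]\,x^i(-y)^d=1$.
\end{proof}

\section{Koszulity and the Product Rule}\label{sec:koszul}

This section establishes Theorem~\ref{thm:product} up to the nonvanishing of
one coefficient, and shows that it implies Theorem~\ref{thm:koszul}.

\subsection{Triangularity}

\begin{lemma}\label{lem:triangular}
Let $\pi,\sigma,\tau$ be admissible tableaux such that $v_\tau$ occurs in
$v_\pi v_\sigma$. Then $\tau\le\pi$. If moreover $\out(\tau)=\pi$, then
$\inn(\tau)=\sigma$.
\end{lemma}

\begin{proof}
Fix $k$. By (G1), each $\GL_k$-isotypic component of $T$ is spanned by basis
vectors, so $v_\pi v_\sigma$ has a nonzero projection to the component of type
$\tau_{\le k}$. Multiplication is $\GL_k$-equivariant, so $\bS_{\tau_{\le k}}$
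occurs in $\bS_{\pi_{\le k}}\otimes\bS_{\sigma_{\le k}}$. By (LR),
$\tau_{\le k}\supseteq\pi_{\le k}$. If $\out(\tau)=\pi$, then
$\tau_{\le k}/\pi_{\le k}$ is a translate of $\inn(\tau)_{\le k}$, and (LR)
gives $\sigma_{\le k}=\inn(\tau)_{\le k}$. Both claims follow by letting $k$
vary.
\end{proof}

For an order ideal $\Omega\subseteq\Pi$, that is, a downward closed subset, put
\[
J_\Omega=\operatorname{span}\{v_\tau:\out(\tau)\in\Omega\}.
\]
Since $\tau\le\sigma$ implies $\out(\tau)\le\out(\sigma)$,
Lemma~\ref{lem:triangular} shows that $J_\Omega$ is an ideal of $T$. We write
$J_{<\pi}$ when $\Omega$ consists of the frames strictly below a frame $\pi$.
The lemma also gives, for every admissible $\sigma$,
\begin{equation}\label{eq:product}
v_\pi v_\sigma\equiv
\begin{cases}
c(\pi*\sigma)\,v_{\pi*\sigma}&\text{if $\sigma$ fits in $\pi$},\\
0&\text{otherwise}
\end{cases}
\pmod{J_{<\pi}}.
\end{equation}
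This defines a \defi{leading coefficient} $c(\tau)\in\bk$ for every nonempty
admissible tableau $\tau$. Theorem~\ref{thm:product} asserts that
$c(\tau)\ne0$, which we prove in \S\ref{sec:nonvanishing}.

\subsection{From the product rule to Koszulity}

Let $N(\pi)$ be the set of frames that do not fit in the frame $\pi$.

\begin{lemma}\label{lem:fit}
The set $N(\pi)$ is an order ideal, and $J_{N(\pi)}$ is spanned by the
$v_\sigma$ such that $\sigma$ does not fit in $\pi$.
\end{lemma}

\begin{proof}
Set $\pi(z)=\infty$ when $z$ is not a box of $\pi$. Then $\sigma$ fits in $\pi$
if and only if
\[
\pi(e,e+j)<\sigma(1,j)\qquad\text{and}\qquad\pi(e+i,e)\le\sigma(i,1)
\]
for all boxes $(1,j)$ and $(i,1)$ of $\sigma$. These conditions involve only
$\out(\sigma)$. If one of them fails for $\sigma$, then it fails for every
$\sigma'\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}, assuming
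Theorem~\ref{thm:product}]
Let $\pi$ be a maximal element of an order ideal $\Omega\ne\varnothing$, and
put $\Omega'=\Omega\setminus\{\pi\}$. The quotient $J_\Omega/J_{\Omega'}$ has
the vectors $v_{\pi*\sigma}$ as a basis, and $J_{<\pi}\subseteq J_{\Omega'}$.
By Theorem~\ref{thm:product} and Lemma~\ref{lem:fit}, multiplication by $v_\pi$
maps $T$ onto this quotient with kernel $J_{N(\pi)}$. We obtain an exact
sequence of right $T$-modules, graded by strands:
\begin{equation}\label{eq:ses}
0\to(T/J_{N(\pi)})(-1)\xrightarrow{\ v_\pi\ }T/J_{\Omega'}\to T/J_\Omega\to0.
\end{equation}

We claim that $\Tor^T_p(T/J_\Omega,\bk)$ vanishes in each strand degree
$d\ne p$, for every order ideal $\Omega$. This is clear if $p=0$ or
$\Omega=\varnothing$. Otherwise \eqref{eq:ses} gives an exact sequence
\[
\Tor^T_p(T/J_{\Omega'},\bk)_d\to\Tor^T_p(T/J_\Omega,\bk)_d\to
\Tor^T_{p-1}(T/J_{N(\pi)},\bk)_{d-1},
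\]
whose outer terms vanish by induction on $p$ and, for fixed $p$, on $|\Omega|$.
The theorem is the case $\Omega=\Pi$, since $T/J_\Pi=\bk$.
\end{proof}

\section{Nonvanishing of the Leading Coefficients}\label{sec:nonvanishing}

This section proves that $c(\tau)\ne0$. We first reduce to highest tableaux,
and then treat those by commutative algebra.

\subsection{Changing one entry}\label{ssec:change}

\begin{lemma}\label{lem:change}
Suppose that the tableau $\tau'$ arises from the admissible tableau $\tau$ by
lowering the entry in one box $z$ from $k+1$ to $k$. Then $c(\tau)\ne0$ if and
only if $c(\tau')\ne0$.
\end{lemma}

\begin{proof}
In each case below we compare a coefficient on the two sides of the Leibniz
rule. By (G2), one side gives a nonzero multiple of $c(\tau)$ and the other a
nonzero multiple of $c(\tau')$.

\smallskip\noindent\textbf{Case 1: $z$ lies in the outer part.}
Write $\tau=\pi*\sigma$ and $\tau'=\pi'*\sigma$, and take the coefficient of
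$v_\tau$ in
\[
F_k(v_{\pi'}v_\sigma)=(F_kv_{\pi'})\,v_\sigma+v_{\pi'}\,(F_kv_\sigma).
\]
Let $Z$ be the span of the $v_\rho$ such that $z$ is a box of $\rho$ and
$\rho(z)\le k$. It is an ideal by Lemma~\ref{lem:triangular}, it contains
$v_{\pi'}$, and $v_\tau$ occurs in none of its elements. The only basis vector
of $Z$ whose image under $F_k$ involves $v_\tau$ is $v_{\tau'}$. So the left
side gives $c(\tau')$ times the coefficient of $v_\tau$ in $F_kv_{\tau'}$.
Modulo $Z$, the last term on the right vanishes and $F_kv_{\pi'}$ is a nonzero
multiple of $v_\pi$. So the right side gives a nonzero multiple of $c(\tau)$.

\smallskip\noindent\textbf{Case 2: $z$ lies in the inner part.}
Write $\tau=\pi*\sigma$ and $\tau'=\pi*\sigma'$. Since $E_k$ lowers entries, it
preserves the ideal $J_{<\pi}$ and sends $v_\pi$ into it. Applying $E_k$ to
\eqref{eq:product} therefore gives
\[
v_\pi\,(E_kv_\sigma)\equiv c(\tau)\,E_kv_\tau\pmod{J_{<\pi}}.
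\]
Take the coefficient of $v_{\tau'}$. By \eqref{eq:product}, the left side gives
$c(\tau')$ times the coefficient of $v_{\sigma'}$ in $E_kv_\sigma$. The right
side gives $c(\tau)$ times the coefficient of $v_{\tau'}$ in $E_kv_\tau$.
\end{proof}

\subsection{Highest tableaux}\label{ssec:highest}

Fix a highest frame $\pi$, of shape $\eta$. Call the letters
$e+1,\dots,\eta^{\mathsf t}_e$ \defi{free} and all other letters \defi{fixed};
in the generic case this is done separately for $V$ and for $W$. The number of
free letters is the $e$th leg of $\eta$. The \defi{fixed weight} of a weight
vector, or of a tableau, is the part of its weight indexed by the fixed
letters. Let $w$ be the fixed weight of $\pi$. For a module or complex $M$
graded by weights, $M_w$ denotes the part of fixed weight $w$.

\begin{lemma}\label{lem:weight}
The map $\sigma\mapsto\pi*\sigma$ is a bijection from the admissible tableaux
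of fixed weight $0$ to the admissible tableaux of fixed weight $w$.
\end{lemma}

\begin{proof}
Let $\sigma$ be nonempty and admissible of fixed weight $0$. All its entries
are free, so its first leg is less than the $e$th leg of $\pi$. By (S2), its
first arm is less than the $e$th arm of $\pi$. Moreover, the entries in row $i$
of $\sigma$ are at least $e+i$. Hence $\sigma$ fits in $\pi$, and the map is
well defined and injective.

Now let $\tau$ be admissible of fixed weight $w$. It has no entry larger than
$\eta^{\mathsf t}_1$, so its first leg is at most that of $\pi$. It has
$\eta_1$ entries equal to $1$, so its first arm is at least that of $\pi$. By
(S2), both inequalities are equalities. This forces $\tau$ to agree with $\pi$
in the first row and column. If $e=2$, the rest of $\tau$ then has no entry
larger than $\eta^{\mathsf t}_2$ and has $\eta_2-1\ge1$ entries equal to $2$,
so the same reasoning applies to the second row and column. Thus
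$\out(\tau)=\pi$, and $\inn(\tau)$ has fixed weight $0$.
\end{proof}

Let $S',I',R',K',T'$ be the parts of $S,I,R,K,T$ of fixed weight $0$. All
weights are nonnegative, so $S'$ is the polynomial ring on the submatrix whose
row and column indices are free, and $I'$ is generated by the $r\times r$
minors or $2r\times2r$ Pfaffians of that submatrix (possibly $I'=0$). Likewise,
$K'$ is the Koszul complex of $R'=S'/I'$, and $T'=\Tor^{S'}(R',\bk)$.

\begin{proposition}\label{prop:free}
Multiplication by $v_\pi$ is an isomorphism $T'\to T_w$.
\end{proposition}

\begin{proof}
Let $(i,j)$ be the bidegree of $v_\pi$. By Lemma~\ref{lem:weight} and (S1), the
bigraded vector space $T_w$ is $T'$ shifted by $(i,j)$. Let $g$ be the
projective dimension of $R'$ over $S'$. Since $R'$ is Cohen--Macaulay, $g$ is
also the grade of $I'$.

Let $\mathbf y$ be the list of variables of $S$ that are not in $S'$, so that
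$S/(\mathbf y)=S'$. Let $C=K(\mathbf y;R)_w$ be the part of fixed weight $w$ in
the Koszul complex of $\mathbf y$ on $R$. It is a complex of $R'$-modules, and
\[
K_w=C\otimes_{R'}K',\qquad \rH(C)=\Tor^S(R,S')_w.
\]
We can also compute this Tor from the minimal free resolution $S\otimes T$ of
$R$, graded by weights. Thus $\rH(C)$ is the homology of a complex of free
$S'$-modules with underlying module $S'\otimes T_w$. Up to the shift by
$(i,j)$, the terms of this complex are those of the minimal free resolution of
$R'$. In particular, it has length $g$. Its homology is annihilated by $I'$, so
Lemma~\ref{lem:acyclic} shows that it is a resolution of $\rH_i(C)$.

It follows that $C$ has no other homology, and that $\rH_i(C)$ is a cyclic
$R'$-module with the same Hilbert series as $R'(-j)$. Hence
$\rH_i(C)\cong R'(-j)$. Choose a cycle $x\in C$ of bidegree $(i,j)$ that
represents a generator. Multiplication by $x$ is then a quasi-isomorphism
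$R'\to C$, up to shift. It remains one after tensoring with the bounded complex
$K'$ of free $R'$-modules. So multiplication by the class $[x]\in T_w$ is an
isomorphism $T'\to T_w$. Finally, $v_\pi$ spans the part of $T_w$ of bidegree
$(i,j)$, so $[x]$ is a nonzero multiple of $v_\pi$.
\end{proof}

\begin{example}
In Example~\ref{ex:pfaffian}, take $\eta=(3,1^5)$. The only fixed letter is
$1$, and $T_w$ is spanned by the tableaux with three entries equal to $1$. The
shapes $(3,1^5)$, $(3,2^4,1)$, $(3^2,2^4)$, $(3^6)$ contribute $1,5,5,1$ such
tableaux. These are the Betti numbers of the ring $R'$ defined by the
$4\times4$ Pfaffians of a $5\times5$ matrix.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\tau=\pi*\sigma$ be a nonempty admissible tableau. Suppose first that
$\tau$ is highest. Then $\pi$ is highest and all entries of $\sigma$ are free.
By Proposition~\ref{prop:free}, $v_\pi v_\sigma$ is a nonzero element of $T_w$.
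By Lemma~\ref{lem:weight}, $T_w\cap J_{<\pi}=0$. Hence $c(\tau)\ne0$.

If $\tau$ is not highest, take the first row containing an entry larger than
its index, and lower the leftmost such entry by one. The result is again
semistandard. Lemma~\ref{lem:change} and induction on the sum of the entries
give $c(\tau)\ne0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:koszul} and~\ref{thm:main}, and
of formula \eqref{eq:equivariant}.

\section{Further Applications}\label{sec:further}

This section is not needed for the results above. It shows that the same
argument gives a Gr\"obner basis for $T$ and handles two other algebras studied
in \cite{SVW}.

\subsection{A quadratic Gr\"obner basis}

An admissible tableau of strand degree $d$ is uniquely of the form
$\pi_1*(\pi_2*(\cdots*\pi_d))$ with frames $\pi_k$. Call the corresponding
product $v_{\pi_1}\cdots v_{\pi_d}$ a \defi{standard monomial}.

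\begin{corollary}\label{cor:groebner}
The standard monomials form a basis of $T$. The relations among the generators
$v_\pi$ in the free graded-commutative algebra have a quadratic Gr\"obner
basis.
\end{corollary}

\begin{proof}
By \eqref{eq:ses} and induction on the degree and on $|\Omega|$, the ideal
$J_\Omega$ is spanned by the standard monomials with $\pi_1\in\Omega$. Counting
dimensions gives the first claim. If neither of the frames $\pi,\rho$ fits in
the other, then $v_\pi v_\rho\in J_{<\pi}\cap J_{<\rho}$. So $v_\pi v_\rho$ is
a combination of standard monomials $v_{\pi_1}v_{\pi_2}$ with $\pi_1<\pi$ and
$\pi_1<\rho$. It is the leading term of this relation in the reverse
lexicographic order attached to any linear extension of $\Pi$. A monomial
divisible by none of these leading terms becomes standard when its factors are
sorted by decreasing first arm, so the relations form a Gr\"obner basis.
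\end{proof}

\subsection{The universal hook algebra}

Let $\bV$ be the direct sum of the $\bS_\eta(V)$ over all hooks $\eta$. The
algebra $\Sym(\bV)$ is graded by multisets of hooks. If a multiset consists of
the diagonal hooks of a partition $\lambda$, then its component contains
$\bS_\lambda$ exactly once, by repeated use of (LR). Let $L$ be the sum of the
equivariant complements of these copies and of all the other components. The
universal hook algebra $\cH(V)$ of \cite[\S3.1]{SVW} is the quotient of
$\Sym(\bV)$ by the ideal generated by the quadratic part of $L$.

\begin{corollary}[\cite{SVW}]
The algebra $\cH(V)$ is Koszul, and
$\cH(V)\cong\bigoplus_\lambda\bS_\lambda(V)$ as a representation.
\end{corollary}

\begin{proof}
Let $\mu$ arise from $\lambda$ by omitting one diagonal hook $\eta$. Removing
from both partitions the hooks that lie outside $\eta$ only translates
$\lambda/\mu$, so $\bS_\lambda$ occurs in $\bS_\eta\otimes\bS_\mu$ by (LR).
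This accounts for its unique copy. Hence $L$ is an ideal, and in
$B=\Sym(\bV)/L=\bigoplus_\lambda\bS_\lambda(V)$ we have
$\bS_\eta\cdot\bS_\mu=\bS_\lambda$. It suffices to show that $B$ is Koszul,
since it is then quadratic and equal to $\cH(V)$. By the multigrading, we may
restrict to partitions with at most a given number of columns.

Declare these partitions admissible, grade them by the number of diagonal
hooks, and take $e=1$. Then (S1) holds, and \S\ref{sec:koszul} and
\S\ref{ssec:change} apply unchanged. It remains to consider a highest tableau
$\tau=\pi*\sigma$. Let $\lambda,\eta,\mu$ be the shapes of $\tau,\pi,\sigma$.
The operators $F_k$ generate $\bS_\eta\otimes\bS_\mu$ from
$v_\pi\otimes\bS_\mu$, so they generate $\bS_\lambda$ from $v_\pi\bS_\mu$.
Hence the highest weight vector $v_\tau$ lies in $v_\pi\bS_\mu$, and
\eqref{eq:product} gives $c(\tau)\ne0$.
\end{proof}

Corollary~\ref{cor:groebner} therefore holds for $\cH(V)$ as well. Our
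generators are Gelfand--Tsetlin vectors, so we do not recover the explicit
straightening algorithm that \cite{SVW} gives in the usual tableau basis.

\subsection{The symmetric double cover}

Let $M_r=\Sym(V\otimes\bk^\ell)^{\mathbf{SO}(\ell)}$, a finite algebra over
$S=\Sym(S^2V)$. It is a Cohen--Macaulay domain, and $\Tor^S(M_r,\bk)$ is the
sum of the modules $\bS_{(a\mid a+\ell-1)}(V)$, where $a$ now has arbitrary
length $d$ and the bidegree is $(i,i+\ell d/2)$ with $i=\sum_ka_k$; see
\cite[\S4.1]{SS24}.

\begin{corollary}[\cite{SVW}]
The algebra $\Tor^S(M_r,\bk)$, graded by $d$, is Koszul. For $r\ge3$, formula
\eqref{eq:equivariant} holds for $M_r$ with $\ell/2$ in place of $\ell$.
\end{corollary}

\begin{proof}
Properties (S1) and (S2) hold with $e=1$. The only step that changes is the
cyclicity of $\rH_i(C)$ in Proposition~\ref{prop:free}, where $R'$ is now the
ring $M_r$ attached to the free letters. The module $\rH_i(C)$ has projective
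dimension at most $g$ over $S'$. So it is maximal Cohen--Macaulay over the
domain $R'$, and hence torsion-free. A nonzero element of lowest degree then
generates a copy of $R'(-j)$, which is all of $\rH_i(C)$ because the Hilbert
series agree.
\end{proof}

\end{document}
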